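\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pb}[Tm]{Problem}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\SA}{\mathcal{SA}_{\Gamma}}
\newcommand{\Row}{\operatorname{Row}}
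\newcommand{\Col}{\operatorname{Col}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}
\title[Noncommutative Schur-Agler interpolation]
{A short proof of the interpolation theorem for the noncommutative
Schur-Agler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Ball and Bolotnikov gave a solvability criterion, in the form of a Stein
identity, and a linear-fractional description of the solutions for
bitangential interpolation with operator argument in the noncommutative
Schur-Agler class. We derive both from one linear equation for a unitary
colligation. The realization theorem for the class is proved along the
way, so the argument uses only elementary Hilbert space theory. As
originally stated, the sufficiency assertions are false for some
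admissible data. Our proof identifies the missing condition on the
interpolation nodes, and we show that this condition is also necessary
for those assertions to hold.
\end{quote}

\section{Introduction}\label{S:intro}

\textbf{The one-variable setting.}
Let $\cL(\cU,\cY)$ denote the bounded operators between Hilbert spaces
$\cU$ and $\cY$. An analytic function $F(z)=\sum F_nz^n$ on the unit
disk with contractive values in $\cL(\cU,\cY)$ can be written as
$D+zC(I-zA)^{-1}B$ with $\sbm{A&B\\C&D}$ unitary. The Nevanlinna-Pick and
Carath\'eodory-Fej\'er problems both amount to prescribing sums of the
form $\sum T_L^nX_LF_n$ and $\sum F_nY_RT_R^n$. For strict contractions
$T_L$ and $T_R$, such a problem is solvable exactly when an associated
Stein equation has a positive semidefinite solution; see \cite{FFGK}.

\medskip
\textbf{Several commuting variables.}
Agler \cite{Ag} showed that on the polydisk the realization formula
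describes the functions that obey a von Neumann inequality. Interpolation
in this class is treated in \cite{BT}, and interpolation with operator
argument on more general domains in \cite{BB05}.

\medskip
\textbf{Noncommuting variables.}
The corresponding class of formal power series is due to Ball, Groenewald
and Malakorn \cite{BGM}, and its interpolation theory to Ball and
Bolotnikov \cite{BB}. Our aim is a short, self-contained proof of the main
results of \cite{BB}, namely Theorems 1.9 and 1.11 and Corollary 1.12.
All references to \cite{BB} are to the arXiv version. Hilbert spaces are
taken to be separable, although only Section \ref{S:examples} uses this.

Let $\Gamma$ be a finite graph in which each component $p$ is complete
bipartite, with nonempty sets $S_p$ of source vertices and $R_p$ of range
vertices. Put $S=\bigcup S_p$ and $R=\bigcup R_p$, so that the edge set is
$E=\bigcup (S_p\times R_p)$. Write $[s]$ and $[r]$ for the components
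containing $s$ and $r$. For a family $\cH=(\cH_p)$ of Hilbert spaces let
$$
\cH_S=\bigoplus_{s\in S}\cH_{[s]},\qquad
\cH_R=\bigoplus_{r\in R}\cH_{[r]},\qquad
Z(z)=\sum_{e\in E}I_ez_e .
$$
Here the $z_e$ are noncommuting indeterminates, and
$I_{(s,r)}\colon\cH_R\to\cH_S$ has the identity in position $(s,r)$ and
zeros elsewhere.

Formal series $F(z)=\sum_vF_vz^v$ are indexed by the words $v$ in the
alphabet $E$. We write $|v|$ for the length of $v$ and $v^\top$ for its
reversal, and we put $F(z)^*=\sum_vF_v^*z^{v^\top}$. A sum of operators
over all words means the weak limit of the sums over $|v|\le n$.

For a tuple $T=(T_e)_{e\in E}$ of operators on a Hilbert space, let
$Z_\Gamma(T)$ be the $S\times R$ block matrix with entry $T_{(s,r)}$ when
$(s,r)\in E$ and $0$ otherwise. The \emph{noncommutative Schur-Agler
class} $\SA(\cU,\cY)$ consists of the series with coefficients in
$\cL(\cU,\cY)$ for which $F(T)=\sum_vF_v\otimes T^v$ exists and is a
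contraction whenever $\|Z_\Gamma(T)\|<1$.

A \emph{colligation} with state spaces $\cH$ is an operator
$U=\sbm{A&B\\C&D}$ from $\cH_S\oplus\cU$ to $\cH_R\oplus\cY$. Its
\emph{transfer function} is $D+C(I-ZA)^{-1}ZB$. Let $z'$ be a second set
of indeterminates, each commuting with every $z_e$. Series $H$ and $G$
with coefficients in $\cL(\cH_S,\cY)$ and $\cL(\cU,\cH_R)$ form an
\emph{Agler pair} for $F$ if
\begin{align}
I-F(z)F(z')^*&=H(z)\big(I-Z(z)Z(z')^*\big)H(z')^*,\label{AH}\\
I-F(z)^*F(z')&=G(z)^*\big(I-Z(z)^*Z(z')\big)G(z'),\label{AG}\\
F(z)-F(z')&=H(z)\big(Z(z)-Z(z')\big)G(z').\label{AHG}
\end{align}
The following result of \cite{BGM} is quoted in \cite{BB}. We shall
prove it as well.

\begin{Tm}\label{T:real}
For a series $F$ the following are equivalent:
\begin{enumerate}
\item $F\in\SA(\cU,\cY)$;
\item $F$ is the transfer function of a unitary colligation;
\item $F$ has an Agler pair.
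\end{enumerate}
\end{Tm}

The interpolation data consist of two tuples $T_L=(T_{L,e})$ and
$T_R=(T_{R,e})$, called the \emph{nodes}, acting on Hilbert spaces $\cK_L$
and $\cK_R$, and of operators
$$
X_L\colon\cY\to\cK_L,\quad Y_L\colon\cU\to\cK_L,\quad
X_R\colon\cK_R\to\cY,\quad Y_R\colon\cK_R\to\cU .
$$
Left and right evaluation are defined by
$$
(X_LH)^{\wedge L}(T_L)=\sum_vT_L^{v^\top}X_LH_v,\qquad
(GY_R)^{\wedge R}(T_R)=\sum_vG_vY_RT_R^{v^\top}.
$$
As in \cite{BB}, the pair $(T_L,X_L)$ is \emph{admissible} if the first
sum converges for every $H$ that satisfies \eqref{AH} with some
$F\in\SA(\cU,\cY)$. Admissibility of $(Y_R,T_R)$ is defined in the same
way from the second sum and \eqref{AG}. The data are admissible if both
pairs are. In that case we associate with an Agler pair the operators
\begin{equation}\label{circ}
h^\circ=\big[(X_LH)^{\wedge L}(T_L)\big]^*,\qquad
g^\circ=(GY_R)^{\wedge R}(T_R).
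\end{equation}
For arbitrary $h=\Col_sh_s\colon\cK_L\to\cH_S$ and
$g=\Col_rg_r\colon\cK_R\to\cH_R$, put
\begin{equation}\label{W}
W_p=\mat{\Row_{s\in S_p}h_s&\Row_{r\in R_p}g_r},\qquad
\K(h,g)=(W_p^*W_p)_p .
\end{equation}
Throughout, $\K=(\K_p)$ denotes a family of operators on the spaces
$\cK_L^{S_p}\oplus\cK_R^{R_p}$, and $\K\ge0$ means that every $\K_p$ is
positive semidefinite.

\begin{Pb}\label{P:A}
Find $F\in\SA(\cU,\cY)$ with
$$
(X_LF)^{\wedge L}(T_L)=Y_L\quad\text{and}\quad
(FY_R)^{\wedge R}(T_R)=X_R .
$$
\end{Pb}

\begin{Pb}\label{P:B}
Given also $\K$, find all solutions of Problem \ref{P:A} that have an
Agler pair with $\K(h^\circ,g^\circ)=\K$.
\end{Pb}

These are Problems 1.8 and 1.10 of \cite{BB}, where the block entries of
$\K_p$ are called $\Psi_{s,s'}$, $\Lambda_{s,r}$ and $\Phi_{r,r'}$. The
criterion for both is the \emph{Stein identity}
\begin{equation}\label{Stein}
\sum_{s\in S}M_s^*\K_{[s]}M_s-\sum_{r\in R}N_r^*\K_{[r]}N_r=X^*X-Y^*Y,
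\end{equation}
in which $X=\mat{X_L^*&X_R}$, $Y=\mat{Y_L^*&Y_R}$ and
\begin{align*}
M_s&=\mat{\Col_{s'\in S_{[s]}}\delta_{s,s'}I&0\\
0&\Col_{r\in R_{[s]}}T_{R,(s,r)}},\\
N_r&=\mat{\Col_{s\in S_{[r]}}T_{L,(s,r)}^*&0\\
0&\Col_{r'\in R_{[r]}}\delta_{r,r'}I}.
\end{align*}
In \cite{BB} a solution $\K\ge0$ of \eqref{Stein} is asserted to be
sufficient for all admissible data. This needs a correction.

\begin{Ex}\label{E:counter}
Take one variable, $\cU=\cY=\C$, $\cK_R=\{0\}$ and
$$
T_L=\mat{0&0\\0&2},\quad X_L=\mat{1\\0},\quad Y_L=\mat{0\\1},\quad
\K=\mat{1&0\\0&1/3}.
$$
The data are admissible because $T_LX_L=0$. The Stein identity reads
$\K-T_L\K T_L^*=X_LX_L^*-Y_LY_L^*$, and it holds. Yet
$(X_LF)^{\wedge L}(T_L)=X_LF(0)$ is never equal to $Y_L$.
\end{Ex}

To state the missing condition, put
$$
\lambda(h)=\sum_{e\in E}I_e^*\,h\,T_{L,e}^*\colon\cK_L\to\cH_R,\qquad
\rho(g)=\sum_{e\in E}I_e\,g\,T_{R,e}\colon\cK_R\to\cH_S .
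$$

\begin{Dn}\label{D:stable}
The left node $T_L$ is \emph{semistable} if, for all $\cH$ and $h$, the
inequality $h^*h\le\lambda(h)^*\lambda(h)$ can hold only with equality.
It is \emph{stable} if this inequality forces $h=0$. For the right node
$T_R$ the same terms refer to the inequality $g^*g\le\rho(g)^*\rho(g)$.
\end{Dn}

For a single scalar node $t$, these conditions say $|t|\le1$ and $|t|<1$,
respectively. The main results can now be stated.

\begin{Tm}\label{T:A}
Let the data be admissible. If Problem \ref{P:A} has a solution, then
\eqref{Stein} has a solution $\K\ge0$. The converse holds if the nodes are
semistable.
\end{Tm}

\begin{Tm}\label{T:B}
Let the data be admissible. If Problem \ref{P:B} has a solution, then
$\K\ge0$ and \eqref{Stein} holds. The converse holds if the nodes are
stable.

Moreover, if $\K\ge0$ satisfies \eqref{Stein}, then the data and $\K$
determine Hilbert spaces $\Delta$, $\Delta_*$, $\hH_p$ and a unitary
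colligation
$$
U_0\colon\hH_S\oplus(\cU\oplus\Delta_*)\to\hH_R\oplus(\cY\oplus\Delta),
$$
with zero block from $\Delta_*$ to $\Delta$, whose transfer function
$\Sigma=[\Sigma_{ij}]$ belongs to
$\SA(\cU\oplus\Delta_*,\cY\oplus\Delta)$ and has the following property.
Every solution of Problem \ref{P:B} has the form
\begin{equation}\label{LFT}
F=\Sigma_{11}+\Sigma_{12}(I-\cT\Sigma_{22})^{-1}\cT\Sigma_{21},
\qquad \cT\in\SA(\Delta,\Delta_*),
\end{equation}
and, if the nodes are stable, every series of this form is a solution.
\end{Tm}

\begin{Cy}\label{C:all}
For admissible data with semistable nodes, the solutions of Problem
\ref{P:A} are exactly the series \eqref{LFT}, where $\K$ runs through the
positive semidefinite solutions of \eqref{Stein}.
\end{Cy}

The hypotheses on the nodes cannot be weakened. Fix any two admissible
pairs, with $\cU$ and $\cY$ infinite-dimensional. Theorem \ref{T:sharp}
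below shows that the converse in Theorem \ref{T:A} holds for all $Y_L,X_R$
\emph{only if} the nodes are semistable, and that the converse in Theorem
\ref{T:B} holds for all $Y_L,X_R,\K$ \emph{only if} they are stable. It
also shows that stability is automatic for a node that is admissible with
every $X_L$ (respectively, every $Y_R$).

Our proof rests on the linear equation \eqref{key}. Evaluating the system
equations of a unitary colligation gives one solution of it, and taking
Gram matrices then gives necessity. Subtracting two solutions gives
sufficiency. These two steps replace the repeated evaluation of the three
kernel identities in \cite[Section 4]{BB}, and the product rules and
resolvent computations in \cite[Lemmas 4.1 and 5.2]{BB}. The
parametrization is read off from an orthogonal decomposition, without a
theory of coupled colligations.

Several ingredients are borrowed. Equation \eqref{key} occurs as an
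intermediate step in \cite[Section 5]{BB}. Lemma \ref{L:lurk} is the
familiar lurking isometry argument \cite{Ag,KKY}. The colligation $U_0$ is
that of Arov and Grossman \cite{AG}, used for interpolation in
\cite{KKY,BT,BB}. In one variable, pointwise stability of the node and the
subtraction of two solutions of a Stein equation are standard tools; see
\cite[Theorem 2.1 and Lemma A.1]{FHK}. Section \ref{S:real} is a
finite-dimensional version of Agler's cone separation argument \cite{Ag},
and nilpotent tuples are used for related purposes in \cite{KV,Kn,HW}. The
later interpolation theorems of \cite{AM,BMV} are formulated for values of
free functions at matrix points and are not needed here.

Sections \ref{S:systems} and \ref{S:admissible} contain the facts we need
about colligations and evaluation. The solvability criteria are proved in
Section \ref{S:solv} and the parametrization in Section \ref{S:universal}.
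Section \ref{S:real}, which depends only on Sections \ref{S:systems} and
\ref{S:admissible}, completes the proof of Theorem \ref{T:real}. Section
\ref{S:examples} concerns the hypotheses on the nodes and plays no part in
the proofs of the main results.

\section{Conservative systems}\label{S:systems}

With a colligation $U=\sbm{A&B\\C&D}$ we associate the series
\begin{equation}\label{HG}
H=C(I-ZA)^{-1},\qquad G=(I-AZ)^{-1}B .
\end{equation}
The inverses exist as formal series because $Z$ has no constant term. The
transfer function is $F=D+HZB=D+CZG$. Thus $F,H,G$ are the unique series
that satisfy the \emph{system equations}
\begin{equation}\label{sys}
\mat{HZ&I}U=\mat{H&F},\qquad U\mat{ZG\\I}=\mat{G\\F}.
\end{equation}
More generally, solving the first row for $x$ shows that, for any formal
series $x,u,y$ of compatible sizes,
\begin{equation}\label{elim}
U\mat{Zx\\u}=\mat{x\\y}\quad\Longrightarrow\quad x=Gu,\quad y=Fu .
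\end{equation}

\begin{La}\label{L:easy}
If $U$ is a contraction, then $F\in\SA(\cU,\cY)$.
\end{La}

\begin{proof}
Let $\|Z_\Gamma(T)\|<1$. The operator $Z(T)=\sum I_e\otimes T_e$ is a
direct sum of copies of the $S_p\times R_p$ blocks of $Z_\Gamma(T)$, so
$\|Z(T)\|<1$. Hence the Neumann series for $G(T)$ and $F(T)$ converge in
norm. By \eqref{sys},
$\|G(T)u\|^2+\|F(T)u\|^2\le\|Z(T)G(T)u\|^2+\|u\|^2$ for every $u$.
Therefore $\|F(T)\|\le1$.
\end{proof}

When the spaces $\cH_p$ are enlarged, we extend $H,G,h,g$ by zero. This
affects neither \eqref{AH}--\eqref{AHG} nor $\K(h,g)$.

\begin{La}\label{L:lurk}
Let $P_i\colon\cE\to\cH_S\oplus\cU$ and $Q_i\colon\cE\to\cH_R\oplus\cY$
satisfy $P_i^*P_j=Q_i^*Q_j$ for all $i,j$. Then, after enlarging the
$\cH_p$, there is a unitary colligation $U$ with $UP_i=Q_i$ for all $i$.
\end{La}

\begin{proof}
The rule $\sum P_ix_i\mapsto\sum Q_ix_i$ defines a unitary between the
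closed spans of the ranges. Add to every $\cH_p$ a space whose dimension
$\kappa$ is infinite and at least $\dim(\cH_S\oplus\cU\oplus\cY)$. Both
spans now have codimension $\kappa$, so the unitary extends.
\end{proof}

\begin{La}\label{L:pair}
The series $H,G$ form an Agler pair for $F$ if and only if, after
enlarging the $\cH_p$, they satisfy \eqref{sys} for some unitary
colligation $U$.
\end{La}

\begin{proof}
Consider the series
$$
P=\mat{H^*&ZG\\F^*&I},\qquad Q=\mat{Z^*H^*&G\\I&F}.
$$
For unitary $U$, the equations \eqref{sys} say that $UP=Q$. The identities
\eqref{AH}--\eqref{AHG} and the adjoint of \eqref{AHG} are the four
entries of $P(z)^*P(z')=Q(z)^*Q(z')$. This means that
$P_v^*P_w=Q_v^*Q_w$ for all words $v,w$. These equalities follow from
$UP=Q$, and Lemma \ref{L:lurk} gives the converse.
\end{proof}

This proves $(3)\Leftrightarrow(2)\Rightarrow(1)$ in Theorem \ref{T:real}.

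\section{Admissible data and the basic equation}\label{S:admissible}

For $h\colon\cK_L\to\cH_S$ and $g\colon\cK_R\to\cH_R$ put
$$
\bP(h,g)=\mat{h&\rho(g)\\Y_L^*&Y_R},\qquad
\bQ(h,g)=\mat{\lambda(h)&g\\X_L^*&X_R}.
$$
The basic equation is
\begin{equation}\label{key}
U\,\bP(h,g)=\bQ(h,g).
\end{equation}

\begin{Pn}\label{P:key}
Let $(T_L,X_L)$ and $(Y_R,T_R)$ be admissible, and let $U$ be a unitary
colligation with associated series $F,H,G$. Regard \eqref{key} as an
equation for $(h,g,Y_L,X_R)$.
\begin{enumerate}
\item The values $Y_L^\circ=(X_LF)^{\wedge L}(T_L)$ and
$X_R^\circ=(FY_R)^{\wedge R}(T_R)$ exist, and
$(h^\circ,g^\circ,Y_L^\circ,X_R^\circ)$ is a solution.
\item If the nodes are semistable, every solution has $Y_L=Y_L^\circ$ and
$X_R=X_R^\circ$. If they are stable, it also has $h=h^\circ$ and
$g=g^\circ$.
\end{enumerate}
\end{Pn}

\begin{proof}
(1) By Lemmas \ref{L:easy} and \ref{L:pair} and admissibility, $h^\circ$
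and $g^\circ$ exist. Since $(HZ)_{ve}=H_vI_e$ and $(ZG)_{ev}=I_eG_v$, we
have
\begin{equation}\label{shift}
(X_LHZ)^{\wedge L}(T_L)=\lambda(h^\circ)^*,\qquad
(ZGY_R)^{\wedge R}(T_R)=\rho(g^\circ).
\end{equation}
Indeed, these formulas hold for partial sums, of order $n+1$ on the left
and $n$ on the right, and $\lambda,\rho$ are weakly continuous. Multiply
the first equation in \eqref{sys} on the left by $X_L$, multiply the second
on the right by $Y_R$, and evaluate. This gives
$$
\mat{\lambda(h^\circ)^*&X_L}U=\mat{(h^\circ)^*&Y_L^\circ},\qquad
U\mat{\rho(g^\circ)\\Y_R}=\mat{g^\circ\\X_R^\circ},
$$
including the convergence of $Y_L^\circ$ and $X_R^\circ$. As $U$ is
unitary, these two equations are equivalent to the two columns of
\eqref{key}.

(2) Subtract this solution from any other. With $a=h-h^\circ$ and
$b=g-g^\circ$ we get
$$
U\mat{a&\rho(b)\\(Y_L-Y_L^\circ)^*&0}
=\mat{\lambda(a)&b\\0&X_R-X_R^\circ}.
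$$
Since $U$ is isometric,
\begin{align*}
\lambda(a)^*\lambda(a)-a^*a&=(Y_L-Y_L^\circ)(Y_L-Y_L^\circ)^*\ge0,\\
\rho(b)^*\rho(b)-b^*b&=(X_R-X_R^\circ)^*(X_R-X_R^\circ)\ge0 .
\end{align*}
Both assertions now follow from Definition \ref{D:stable}.
\end{proof}

\begin{Rk}\label{R:nil}
Let $\nu=\max_p|R_p|$. The Cauchy-Schwarz inequality gives
$\|\rho(g)k\|^2\le\nu\sum_e\|gT_{R,e}k\|^2$. If
$g^*g\le\rho(g)^*\rho(g)$, iteration yields
$$
\|gk\|^2\le\|g\|^2\,\nu^n\sum_{|v|=n}\|T_R^vk\|^2 .
$$
Thus $T_R$ is stable whenever $\nu^n\sum_{|v|=n}\|T_R^vk\|^2\to0$ for all
$k$. The same holds for $T_L$, with $\max_p|S_p|$ and $(T_L^v)^*$ in place
of $\nu$ and $T_R^v$. In particular, nilpotent tuples are stable.
\end{Rk}

\section{The solvability criterion}\label{S:solv}

Let $\K=\K(h,g)$, with $W_p$ as in \eqref{W}. By the definitions of $M_s$
and $N_r$,
$$
W_{[s]}M_s=\mat{h_s&\rho(g)_s},\qquad
W_{[r]}N_r=\mat{\lambda(h)_r&g_r}.
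$$
So the block rows of $\bP(h,g)$ are the $W_{[s]}M_s$ and $Y$, and those of
$\bQ(h,g)$ are the $W_{[r]}N_r$ and $X$. Hence the Stein identity for
$\K(h,g)$ is the equality
\begin{equation}\label{gram}
\bP(h,g)^*\bP(h,g)=\bQ(h,g)^*\bQ(h,g).
\end{equation}

Every $\K\ge0$ has the form $\K(\hat h,\hat g)$: let $\hH_p$ be the closure
of the range of $\K_p^{1/2}$, and let $\hat h_s,\hat g_r$ be the block
columns of $\K_p^{1/2}$. We call a unitary colligation $U$ a
\emph{$\K$-extension} if its state spaces contain the $\hH_p$ and
$U\bP(\hat h,\hat g)=\bQ(\hat h,\hat g)$.

\begin{proof}[Proof of necessity in Theorems \ref{T:A} and \ref{T:B}]
Let $F$ solve Problem \ref{P:A}. By Theorem \ref{T:real} it has an Agler
pair. Take any such pair, and let $U$ be the unitary colligation given by
Lemma \ref{L:pair}. By Proposition \ref{P:key}(1),
$U\bP(h^\circ,g^\circ)=\bQ(h^\circ,g^\circ)$. This implies \eqref{gram},
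so $\K=\K(h^\circ,g^\circ)\ge0$ satisfies \eqref{Stein}.
\end{proof}

In this proof, let $W_p$ be formed from $h^\circ,g^\circ$. The isometries
$\K_p^{1/2}k\mapsto W_pk$ identify $\hH_p$ with a subspace of $\cH_p$, and
$(\hat h,\hat g)$ with $(h^\circ,g^\circ)$. Thus:
\begin{enumerate}
\item[(N)] \emph{Every solution of Problem \ref{P:B} is the transfer
function of a $\K$-extension.}
\end{enumerate}

\begin{proof}[Proof of sufficiency in Theorems \ref{T:A} and \ref{T:B}]
Let $\K\ge0$ satisfy \eqref{Stein}. By \eqref{gram} and Lemma
\ref{L:lurk}, a $\K$-extension exists. The transfer function of any
$\K$-extension lies in $\SA(\cU,\cY)$ and has the Agler pair \eqref{HG}.
Proposition \ref{P:key}(2), applied to $(\hat h,\hat g,Y_L,X_R)$, now
gives:
\begin{enumerate}
\item[(S)] \emph{The transfer function of every $\K$-extension solves
Problem \ref{P:A} if the nodes are semistable, and Problem \ref{P:B} if
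they are stable.}\qedhere
\end{enumerate}
\end{proof}

\section{Unitary extensions and the universal colligation}
\label{S:universal}

Let $\K\ge0$ satisfy \eqref{Stein}, and abbreviate
$\bP=\bP(\hat h,\hat g)$ and $\bQ=\bQ(\hat h,\hat g)$. Put
$$
\Delta=\ker\bP^*\subset\hH_S\oplus\cU,\qquad
\Delta_*=\ker\bQ^*\subset\hH_R\oplus\cY,
$$
with inclusion maps $j$ and $j_*$. By \eqref{gram} there is a unique
partial isometry $V\colon\hH_S\oplus\cU\to\hH_R\oplus\cY$ with initial
space $\Delta^\perp$, final space $\Delta_*^\perp$ and $V\bP=\bQ$. The
operator
$$
U_0=\mat{V&j_*\\j^*&0}\colon
(\hH_S\oplus\cU)\oplus\Delta_*\to(\hH_R\oplus\cY)\oplus\Delta
$$
is unitary. Regard it as a colligation with state spaces $\hH$. Its
transfer function $\Sigma$ is in the Schur-Agler class by Lemma
\ref{L:easy}. The entry $\Sigma_{22}$ has no constant term, so the inverse
in \eqref{LFT} exists as a formal series.

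\begin{Pn}\label{P:LFT}
The transfer functions of the $\K$-extensions are exactly the series
\eqref{LFT}.
\end{Pn}

\begin{proof}
The $\K$-extensions with state spaces $\hH_p\oplus\cH'_p$ are the operators
$$
U=V|_{\Delta^\perp}\oplus U',\qquad
U'\colon\cH'_S\oplus\Delta\to\cH'_R\oplus\Delta_*,
$$
where $U'$ is an arbitrary unitary colligation. By Theorem \ref{T:real},
the transfer function $\cT$ of $U'$ runs through $\SA(\Delta,\Delta_*)$ as
$\cH'$ and $U'$ vary. It remains to show that the transfer function $F$ of
$U$ is given by \eqref{LFT}.

Split the series $G$ of $U$ into its components $\widehat G$ in $\hH_R$
and $G'$ in $\cH_R'$. Put $\xi=j^*\sbm{Z\widehat G\\I}$ and
$\eta=(j_*)^*\sbm{\widehat G\\F}$. The equation
$U\sbm{ZG\\I}=\sbm{G\\F}$ splits into
$$
V\mat{Z\widehat G\\I}=\mat{\widehat G\\F}-j_*\eta
\qquad\text{and}\qquad
U'\mat{ZG'\\\xi}=\mat{G'\\\eta}.
$$
The first of these, together with the definition of $\xi$, says that $U_0$
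maps $\Col(Z\widehat G,I,\eta)$ to $\Col(\widehat G,F,\xi)$. Applying
\eqref{elim} to $U_0$ and to $U'$, we obtain
$$
F=\Sigma_{11}+\Sigma_{12}\eta,\qquad
\xi=\Sigma_{21}+\Sigma_{22}\eta,\qquad \eta=\cT\xi .
$$
Hence $\eta=(I-\cT\Sigma_{22})^{-1}\cT\Sigma_{21}$, and \eqref{LFT}
follows.
\end{proof}

Together with (N) and (S), this proves the parametrization in Theorem
\ref{T:B}. It also proves Corollary \ref{C:all}, because every solution of
Problem \ref{P:A} solves Problem \ref{P:B} for some $\K$.

\section{The realization theorem}\label{S:real}

It remains to prove $(1)\Rightarrow(2)$ in Theorem \ref{T:real}. Fix
$F\in\SA(\cU,\cY)$.

\begin{La}\label{L:jet}
For every $n$ and every finite-dimensional subspace $\cU_0\subset\cU$,
there is a unitary colligation whose transfer function $\widetilde F$
satisfies $\widetilde F_vu=F_vu$ for $|v|\le n$ and $u\in\cU_0$.
\end{La}

\begin{proof}
Let $\cK_L=\{0\}$, and let $\cK_R$ be the finite-dimensional space of
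$\cU_0$-valued polynomials of degree at most $n$, with any inner product.
Let $\tau_e$ send $uz^{ev}$ to $uz^v$ and annihilate the monomials that do
not begin with $z_e$. Take $T_R=\tau$, which is nilpotent and hence stable.
Let $Y_R$ extract the constant term, and let $X_R(uz^v)=F_vu$. These data
are admissible, since all evaluations are finite sums. For any series
$\widetilde F$,
\begin{equation}\label{jet}
(\widetilde FY_R)^{\wedge R}(\tau)\colon uz^v\mapsto\widetilde F_vu .
\end{equation}
It suffices to show that $Y_R^*Y_R-X_R^*X_R$ belongs to
$$
\cC=\{g^*g-\rho(g)^*\rho(g):\ \cH\text{ arbitrary},\
g\colon\cK_R\to\cH_R\}.
$$
Indeed, Lemma \ref{L:lurk} then gives a unitary colligation with
$U\sbm{\rho(g)\\Y_R}=\sbm{g\\X_R}$. By Proposition \ref{P:key}(2) and
\eqref{jet}, its transfer function is as required.

The set $\cC$ is a linear image of the finite-dimensional cone of positive
semidefinite families $([g_r^*g_{r'}]_{r,r'\in R_p})_p$. By stability the
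linear map vanishes at no nonzero point of that cone, so by compactness it
is bounded below there. Thus $\cC$ is a closed convex cone.

It contains every $\Theta\ge0$. To see this, fix $r$ and put
$\varphi(\Theta)=\sum_{s\in S_{[r]}}\tau_{(s,r)}^*\Theta\tau_{(s,r)}$. Let
$g$ have the single nonzero entry $g_r=\Phi^{1/2}$, where
$\Phi=\sum_{k=0}^n\varphi^k(\Theta)$. Then
$g^*g-\rho(g)^*\rho(g)=\Phi-\varphi(\Phi)=\Theta$.

Let $\omega=\omega^*$ satisfy $\tr(\omega\Theta)\ge0$ for all
$\Theta\in\cC$; in particular $\omega\ge0$. By the separation theorem it is
enough to prove that
\begin{equation}\label{trace}
\tr(\omega X_R^*X_R)\le\tr(\omega Y_R^*Y_R).
\end{equation}
Let $\cM$ be $\cL(\cK_R,\C)$ with the seminorm
$\|f\|^2=\tr(\omega f^*f)$, taken modulo null vectors. An operator
$W\in\cL(\cK_R,\cE)=\cE\otimes\cL(\cK_R,\C)$ determines a vector of
$\cE\otimes\cM$ with squared norm $\tr(\omega W^*W)$.

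Define $T_ef=f\tau_e$. When all $\cH_p=\C$, we have
$Z_\Gamma(T)g=\rho(g)$, and the choice of $\omega$ gives
$\|\rho(g)\|\le\|g\|$ in these seminorms. So the $T_e$ are well defined on
$\cM$ and $\|Z_\Gamma(T)\|\le1$. Since $T^vf=f\tau^{v^\top}$, the tuple
$T$ is nilpotent, and therefore
$\|F(T)\|=\lim_{t\uparrow1}\|F(tT)\|\le1$. By \eqref{jet}, $F(T)$ maps the
vector $Y_R\in\cU\otimes\cM$ to
$\sum_vF_vY_R\tau^{v^\top}=X_R\in\cY\otimes\cM$. This proves
\eqref{trace}.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{T:real}]
Direct the pairs $\alpha=(n,\cU_0)$ by increasing $n$ and $\cU_0$. Let
$F^\alpha$ and $G^\alpha=\Col_rG^\alpha_r$ be the series of the
colligations given by Lemma \ref{L:jet}. The coefficients $G^\alpha_{r,v}$
are products of contractions. Hence, along a subnet, all the operators
$(G^\alpha_{r,v})^*G^\alpha_{r',w}$ with $[r]=[r']$ converge weakly. For
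each $p$ the limits form a positive semidefinite kernel in $(r,v)$ and
$(r',w)$. By the Kolmogorov factorization they equal $G_{r,v}^*G_{r',w}$
for some operators $G_{r,v}$ from $\cU$ into a Hilbert space $\cH_p$. Put
$G=\Col_r\sum_vG_{r,v}z^v$.

The identity \eqref{AG} holds for $F^\alpha,G^\alpha$. Each coefficient of
its right side is a finite linear combination of the products above, and
$F^\alpha_v\to F_v$ strongly. Thus \eqref{AG} holds for $F,G$. This says
that the coefficients of $\sbm{ZG\\I}$ and $\sbm{G\\F}$ satisfy the
hypothesis of Lemma \ref{L:lurk}. So $U\sbm{ZG\\I}=\sbm{G\\F}$ for some
unitary colligation $U$, and $F$ is its transfer function by \eqref{elim}.
\end{proof}

\section{Sharpness and special cases}\label{S:examples}

\subsection{The conditions on the nodes are necessary}

\begin{Tm}\label{T:sharp}
Let $\cU$ and $\cY$ be infinite-dimensional, and let $(T_L,X_L)$ and
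$(Y_R,T_R)$ be admissible.
\begin{enumerate}
\item If a node is not semistable, there are $Y_L,X_R$ for which
\eqref{Stein} has a solution $\K\ge0$ but Problem \ref{P:A} has no
solution.
\item If a node is not stable, there are $Y_L,X_R$ and a solution $\K\ge0$
of \eqref{Stein} for which Problem \ref{P:B} has no solution.
\item If $(T_L,X')$ is admissible for every $X'\in\cL(\cY,\cK_L)$, then
$T_L$ is stable. The analogous statement holds for $T_R$.
\end{enumerate}
\end{Tm}

\begin{proof}
Taking adjoints and exchanging $S$ with $R$ interchanges left and right,
so we consider only $T_L$. We first show that, for an admissible pair
$(T_L,X_L)$, there is a constant $c$ such that
\begin{equation}\label{bound}
\|(X_LH)^{\wedge L}(T_L)\|\le c\quad\text{whenever}\quad
H=C(I-ZA)^{-1},\ \ \left\|\sbm{A\\C}\right\|\le1 .
\end{equation}
Since $\dim\cU=\infty$, any such $\sbm{A\\C}$ is the first column of a
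coisometric colligation. Its transfer function is in $\SA(\cU,\cY)$ by
Lemma \ref{L:easy}, and \eqref{sys} gives \eqref{AH}. So the evaluation in
\eqref{bound} exists. Suppose that there were $A_n,C_n,H_n$, $n\ge1$, with
evaluations of norm at least $4^n$. Then $A=\bigoplus A_n$ and
$C=\Row_n(2^{-n}C_n)$ would form a contraction with
$H=\Row_n(2^{-n}H_n)$, and the evaluation of this $H$ could not be a
bounded operator. This proves \eqref{bound}.

By \eqref{bound}, Lemma \ref{L:pair} and Proposition \ref{P:key}(1), the
operators $h^\circ$ and $Y_L^\circ$ are bounded uniformly over all
$F\in\SA(\cU,\cY)$ and all their Agler pairs.

Now let $a^*a\le\lambda(a)^*\lambda(a)$, and write
$\lambda(a)^*\lambda(a)-a^*a=Y'(Y')^*$ with $Y'\colon\cU\to\cK_L$. Lemma
\ref{L:lurk} gives a unitary colligation $U=\sbm{A&B\\C&D}$ with
\begin{equation}\label{hom}
U\mat{a\\(Y')^*}=\mat{\lambda(a)\\0}.
\end{equation}
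For this $U$ and every $t>0$, the quadruple
$(h^\circ+ta,\,g^\circ,\,Y_L^\circ+tY',\,X_R^\circ)$ solves \eqref{key}.
Hence $\K=\K(h^\circ+ta,g^\circ)$ satisfies \eqref{Stein} for
$Y_L=Y_L^\circ+tY'$ and $X_R=X_R^\circ$.

If $Y'\ne0$, then $\|Y_L\|$ exceeds the uniform bound for large $t$, which
proves (1). If $a\ne0$, then so does $\|h^\circ+ta\|$. This norm is
determined by $\K$, which proves (2).

For (3), note that \eqref{hom} gives $a^*=\lambda(a)^*A$. By \eqref{shift}
and induction, the left evaluation of $a^*(ZA)^n$ equals $a^*$ for all
$n$. Choose an isometry $J\colon\cH_S\to\cY$ and put $X'=a^*J^*$. For
$0<t<1$ let $H=\sqrt{1-t^2}\,J(I-tZA)^{-1}$. Then
$$
(X'H)^{\wedge L}(T_L)=\sqrt{1-t^2}\,\sum_{n\ge0}t^na^*
=\sqrt{\frac{1+t}{1-t}}\;a^* .
$$
By \eqref{bound} for the pair $(T_L,X')$, this stays bounded as
$t\uparrow1$. Hence $a=0$.
\end{proof}

\begin{Rk}
The step of \cite{BB} that fails in Example \ref{E:counter} is the product
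rule \cite[Lemma 4.1(4)]{BB}, which is used to cancel a resolvent inside an
evaluation. For $f(z)=1-z/2$ and $T=2$, both $f^{\wedge L}(T)$ and
$(f^{\wedge L}(T)f^{-1})^{\wedge L}(T)$ exist and equal $0$, whereas
$(ff^{-1})^{\wedge L}(T)=1$.
\end{Rk}

\subsection{Special cases}

By Remark \ref{R:nil}, the nodes are stable whenever
$$
\max_p|S_p|\cdot\|\Row_eT_{L,e}\|^2<1\quad\text{and}\quad
\max_p|R_p|\cdot\|\Col_eT_{R,e}\|^2<1 .
$$
These are the hypotheses of \cite[Corollaries 3.6 and 3.8]{BB}. The same
remark covers the nilpotent nodes of the Schur problem. On the
noncommutative ball, where $|S|=1$, it covers every left node for which
$\sum_{|v|=n}T_L^v(T_L^v)^*\to0$ strongly.

Finally, consider commuting tuples whose Taylor spectrum lies in the domain
$\{\zeta\in\C^E:\|Z_\Gamma(\zeta)\|<1\}$. By \cite[Proposition 3.4]{BB}
they are admissible with every $X_L$ and every $Y_R$, for any coefficient
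spaces. Since stability does not involve $\cU$ or $\cY$, Theorem
\ref{T:sharp}(3) shows that they are stable. In all these cases, Theorems
\ref{T:A} and \ref{T:B} and Corollary \ref{C:all} give the statements of
\cite{BB} without change.

\end{document}
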